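\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\def\RR{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\rd{\overset{\circ}{Ric}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinkers below the Fubini--Study pinching]
{Four-dimensional shrinkers pinched below the Fubini--Study constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 53C25; Secondary 53C20, 53C21}
\keywords{Gradient shrinking Ricci soliton; four-manifolds; intermediate Ricci curvature; half Weyl curvature; biorthogonal curvature}

\begin{abstract}
We study complete four-dimensional shrinkers with $Ric_2\ge2\varepsilon R$, where $\varepsilon$ is smaller than the value $1/24$ attained by the Fubini--Study metric. We first show that for $\varepsilon\ge3/80$ such a shrinker has constant curvature or is homeomorphic to $\CP^2$. We then show that there is a universal $\varepsilon_0<1/24$ such that for $\varepsilon\ge\varepsilon_0$ it is isometric to $\RR^4$, $\Sp^4$, $\RP^4$ or $\CP^2$. The latter result follows from a gap theorem for the biorthogonal curvature of Ricci-pinched shrinkers.
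\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinker}, or gradient shrinking Ricci soliton, is a connected complete Riemannian manifold $(M,g)$ together with a smooth function $f$ such that, after rescaling the metric,
\begin{equation}\label{sol}
Ric+\mathrm{Hess}\,f=\tfrac12 g.
\end{equation}
Shrinkers generalize Einstein metrics of positive scalar curvature, and they model singularities of the Ricci flow \cite{Ham95}.

In dimension four there is no general classification, but several pointwise curvature conditions are known to force rigidity. Li, Ni and Wang \cite{LNW} classified the shrinkers with nonnegative isotropic curvature. Catino \cite{Cat} used integral identities to treat those with $K\ge\frac1{24}R$, where $K$ and $R$ are the sectional and scalar curvatures. See \cite{CRW} for results involving a modified sectional curvature.

We are concerned with the $2$nd-Ricci curvature. One writes $Ric_2\ge H$ if $K(e_1,e_2)+K(e_1,e_3)\ge H(x)$ for every $x\in M$ and all orthonormal $e_1,e_2,e_3\in T_xM$. X. Cao and J.-Y. Wu \cite[Theorem 1.1]{CW} recently classified the simply connected four-dimensional shrinkers satisfying
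\begin{equation}\label{pinch}
Ric_2\ge2\varepsilon R
\end{equation}
with $\varepsilon>\frac1{24}$. Our main result takes $\varepsilon$ below $\frac1{24}$. In statements of isometry, the model spaces always carry their standard metrics.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a four-dimensional shrinker satisfying \eqref{pinch}.
\begin{enumerate}
\item If $\varepsilon\ge\frac3{80}$, then either $(M,g)$ is isometric to $\RR^4$, $\Sp^4$ or $\RP^4$, or $M$ is homeomorphic to $\CP^2$ and, for one of its orientations, $|W^-|<\frac1{18}R$ everywhere.
\item There is a universal constant $\varepsilon_0<\frac1{24}$ such that, if $\varepsilon\ge\varepsilon_0$, then $(M,g)$ is isometric to $\RR^4$, $\Sp^4$, $\RP^4$ or $\CP^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem relates to earlier work as follows.
\begin{itemize}
\item[(a)] For $\varepsilon\ge\frac1{24}$, condition \eqref{pinch} implies nonnegative isotropic curvature. So the endpoint $\varepsilon=\frac1{24}$, left open in \cite{CW}, already follows from \cite{LNW}. The implication fails for every $\varepsilon<\frac1{24}$ (Remark \ref{notnic}), and it is this range that is new. The vanishing and rigidity theorems under \eqref{pinch} described in \cite[Section 1]{LMP} also stop at $\frac1{24}$.
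\item[(b)] Much more is known for Einstein metrics; see \cite{Yang,CT} and, for positive sectional curvature, the recent preprints \cite{Cheng,GM,OAI}. We do not use these results. The argument of \cite{CW} which reduces the problem to the Einstein case requires $\varepsilon>\frac1{24}$.
\item[(c)] The constant $\varepsilon_0$ comes from a compactness argument and is not explicit. We do not know whether one can take $\varepsilon_0=\frac3{80}$. By part (1), this could fail only on a manifold homeomorphic to $\CP^2$. Both parts are false for $\varepsilon=0$, as $\Sp^2\times\Sp^2$ shows.
\end{itemize}
\end{remark}

To prove part (1), we play the two halves $W^\pm$ of the Weyl curvature against each other by means of a first eigenvalue. This idea is taken from Yang \cite{Yang} and Cao--Tran \cite{CT}. Cao and Wu \cite{CW} applied it to shrinkers, imposing integral hypotheses to control the Ricci term in the equation for $W^\pm$. We avoid such hypotheses by using the positive parts of $\lambda_3^\pm-\frac{11}{120}R$, where $\lambda_3^\pm$ is the largest eigenvalue of $W^\pm$. These two functions satisfy homogeneous differential inequalities and are never positive at the same point. The spectral gap of the $f$-Laplacian then forces one of them to vanish. A Yamabe constant estimate in the manner of Gursky--LeBrun \cite{GL}, together with the Gauss--Bonnet--Chern formula, finishes the argument.

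Part (2) is a special case of our second result. The \emph{biorthogonal curvature} of a plane $P$ is $K^\perp(P)=\frac12\big(K(P)+K(P^\perp)\big)$.

\begin{theorem}\label{gap}
For every $\rho>0$ there is $\delta=\delta(\rho)>0$ such that every four-dimensional shrinker with
\[
Ric\ge\rho Rg\quad\text{and}\quad K^\perp\le\left(\tfrac16+\delta\right)R
\]
is isometric to $\RR^4$, $\Sp^4$, $\RP^4$ or $\CP^2$.
\end{theorem}

Theorems 1.2 and 1.4 of \cite{CW} also allow $K^\perp$ to exceed $\frac16R$, for closed shrinkers satisfying integral conditions on $W^\pm$. The hypotheses of Theorem \ref{gap} are pointwise, and no bound on entropy, volume or diameter is assumed. As in the work of Petersen--Tao \cite{PT} on almost quarter-pinched manifolds, we pass the critical constant by taking a limit. The main step is a smooth compactness theorem for Ricci-pinched shrinkers, after which we apply Kr\"oncke's local rigidity of $\CP^2$ \cite{Kr}.

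Section \ref{pre} fixes notation and states the results that we quote. Section \ref{alg} draws algebraic consequences from \eqref{pinch}. We prove Theorem \ref{main}(1) in Section \ref{weyl}, and Theorems \ref{gap} and \ref{main}(2) in Section \ref{cpt}.

\section{Preliminaries}\label{pre}

This section collects the formulas of four-dimensional geometry and the facts about shrinkers that are needed later.

\subsection{Curvature decomposition}
Let $(M,g)$ be an oriented four-manifold. If $\{e_i\}$ is orthonormal, we take $\{e_i\wedge e_j\}_{i<j}$ to be orthonormal. With respect to $\wedge^2=\wedge^+\oplus\wedge^-$, the curvature operator is
\[
Rm=\begin{pmatrix}W^++\frac R{12}I&B\\ B^t&W^-+\frac R{12}I\end{pmatrix}.
\]
We use Hilbert--Schmidt norms for the blocks, so the traceless Ricci tensor satisfies $|\rd|^2=4|B|^2$. Reversing the orientation exchanges $W^+$ with $W^-$ and $B$ with $B^t$.

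Let $\lambda_1^\pm\le\lambda_2^\pm\le\lambda_3^\pm$ be the eigenvalues of the traceless operator $W^\pm$. The unit decomposable bivectors are $(p+q)/\sqrt2$ with $p\in\wedge^+$ and $q\in\wedge^-$ of unit length. Hence
\begin{equation}\label{kperp}
K^\perp_{max}=\tfrac1{12}R+\tfrac12(\lambda_3^++\lambda_3^-).
\end{equation}
The isotropic curvature is nonnegative exactly when $\lambda_3^\pm\le\frac16R$ for both signs, and positive exactly when both inequalities are strict.

Where $R>0$, we put
\[
S=\frac R6,\qquad a_\pm=\frac{\lambda_3^\pm}S,\qquad n_\pm=-\frac{\lambda_1^\pm}S,\qquad
\beta=\frac{4|B|^2}{9S^2}=\frac{4|\rd|^2}{R^2}.
\]
Since $W^\pm$ is traceless,
\begin{equation}\label{elem}
0\le\tfrac12a_\pm\le n_\pm\le2a_\pm,\qquad
\tfrac32a_\pm^2S^2\le|W^\pm|^2\le6n_\pm^2S^2.
\end{equation}

Suppose that $M$ is closed and $R>0$. The Gauss--Bonnet--Chern and signature formulas read
\begin{align}
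8\pi^2\chi(M)&=\int_M\Big(|W^+|^2+|W^-|^2+\tfrac32(1-3\beta)S^2\Big)dv,\label{chi}\\
12\pi^2\tau(M)&=\int_M\big(|W^+|^2-|W^-|^2\big)dv.\label{tau}
\end{align}
The Yamabe constant
\[
Y=\inf_{\phi\ne0}\|\phi\|_{L^4}^{-2}\int_M\big(6|\nabla\phi|^2+R\phi^2\big)dv
\]
is positive and satisfies Gursky's inequality \cite{Gu}
\begin{equation}\label{yam}
Y^2\ge\int_M\big(R^2-12|\rd|^2\big)dv=36\int_M(1-3\beta)S^2dv.
\end{equation}
Indeed, the integral is conformally invariant by \eqref{chi}, and $\int_MR^2dv=Y^2$ for a Yamabe minimizer.

\subsection{Basic facts about shrinkers}
Write $\Delta_f=\Delta-\nabla_{\nabla f}$. After adding a constant to $f$, a four-dimensional shrinker satisfies \cite{Ham95}
\begin{equation}\label{ids}
R+\Delta f=2,\qquad \nabla R=2Ric(\nabla f),\qquad R+|\nabla f|^2=f.
\end{equation}
We always use this normalization. The function $f$ is proper and attains its minimum \cite{CZ}. Moreover, $R>0$ unless $(M,g)$ is isometric to $\RR^4$ \cite{Chen,PRS}.

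Let $A=W^++\frac R{12}I$, and let $A^\#$ be its cofactor matrix. Hamilton's evolution equation \cite{Ham86} gives
\[
\Delta_fA=A-2(A^2+2A^\#+BB^t).
\]
Taking the trace, we get
\begin{equation}\label{eqS}
\Delta_fS=S-3S^2-\tfrac43|B|^2=S-3(1+\beta)S^2.
\end{equation}
If $p$ is a unit eigenvector of $W^+$ for $\lambda_i^+$, and $\{i,j,l\}=\{1,2,3\}$, the traceless part gives
\begin{equation}\label{eqW}
\<(\Delta_fW^+)p,p\>=\lambda_i^+-2(\lambda_i^+)^2-4\lambda_j^+\lambda_l^+-2|B^tp|^2+\tfrac23|B|^2.
\end{equation}

We quote three rigidity theorems.

\begin{theorem}[Li--Ni--Wang \cite{LNW}]\label{LNW}
The universal cover of a nonflat four-dimensional shrinker with nonnegative isotropic curvature is isometric to $\Sp^4$, $\CP^2$, $\Sp^2\times\Sp^2$, $\Sp^2\times\RR^2$ or $\Sp^3\times\RR$. If the isotropic curvature is positive, it is $\Sp^4$ or $\Sp^3\times\RR$.
\end{theorem}

\begin{theorem}[Kr\"oncke {\cite[Theorem 1.3]{Kr}}]\label{Kro}
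The Fubini--Study metric on $\CP^2$ has a $C^\infty$-neighborhood in which every shrinker metric is homothetic to it.
\end{theorem}

\begin{theorem}[Yokota \cite{Yo}]\label{Yok}
There is $\gamma>0$ such that every four-dimensional shrinker with $(4\pi)^{-2}\int_Me^{-f}dv>1-\gamma$ is isometric to $\RR^4$.
\end{theorem}

The next two inequalities are standard.

\begin{lemma}\label{spec}
Let $\phi$ be a Lipschitz function on a closed four-dimensional shrinker. Then
\begin{equation}\label{hardy}
\int_MR\phi^2e^{-f}dv\le\int_M\big(|\nabla\phi|^2+2\phi^2\big)e^{-f}dv.
\end{equation}
If moreover $\phi\not\equiv0$ and $\int_M\phi e^{-f}dv=0$, then
\begin{equation}\label{poin}
\int_M|\nabla\phi|^2e^{-f}dv>\frac12\int_M\phi^2e^{-f}dv.
\end{equation}
\end{lemma}

\begin{proof}
Since $R-2=-\Delta f$, integration by parts gives
\[
\int_M(R-2)\phi^2e^{-f}dv=\int_M\big(2\phi\<\nabla\phi,\nabla f\>-\phi^2|\nabla f|^2\big)e^{-f}dv.
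\]
The expression in parentheses on the right is at most $|\nabla\phi|^2$, which proves \eqref{hardy}.

If $\Delta_f\psi=-\mu\psi$ and $\psi$ is not constant, the Bochner formula and \eqref{sol} give
\[
\left(\mu-\tfrac12\right)\int_M|\nabla\psi|^2e^{-f}dv=\int_M|\mathrm{Hess}\,\psi|^2e^{-f}dv>0.
\]
So the first positive eigenvalue exceeds $\frac12$, which proves \eqref{poin}.
\end{proof}

Ricci-pinched nonflat shrinkers are known to be closed (cf. \cite{Ni}). We need a quantitative form of this fact.

\begin{lemma}\label{closed}
Let $(M,g,f)$ be a nonflat four-dimensional shrinker with $Ric\ge\rho Rg$ for some $\rho>0$, and let $m=\min f$. Then $m>0$ and
\begin{equation}\label{Rf}
me^{\rho(f-2)}\le R\le f.
\end{equation}
In particular, $M$ is closed.
\end{lemma}

\begin{proof}
By \eqref{ids} we have $0<R\le f$, so $m>0$. Put $\Psi=\log R-\rho f$. Then
\[
\nabla\Psi=T(\nabla f),\qquad\text{where } T=2R^{-1}Ric-\rho I\ge\rho I.
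\]
Let $t>m$ be a number which is not a critical value of $f$, and let $x$ minimize $\Psi$ on the compact set $\{f\le t\}$. If $\nabla f(x)\ne0$, then both $f$ and $\Psi$ decrease in the direction $-\nabla f(x)$, which is impossible. Hence $\nabla f(x)=0$, and so $f(x)<t$.

Thus $x$ is an interior minimum, and $\mathrm{Hess}\,\Psi=T\,\mathrm{Hess}\,f\ge0$ at $x$. The operator $T$ is positive and commutes with $\mathrm{Hess}\,f=\frac12I-Ric$. It follows that $\mathrm{Hess}\,f\ge0$ at $x$, and therefore
\[
m\le f(x)=R(x)=2-\Delta f(x)\le2.
\]
So $\Psi\ge\log m-2\rho$ on $\{f\le t\}$. By Sard's theorem we may let $t\to\infty$, which gives \eqref{Rf}. Finally, \eqref{Rf} bounds the proper function $f$, so $M$ is closed.
\end{proof}

\section{Pinching estimates for the $2$nd-Ricci curvature}\label{alg}

In this section we bound $B$ in terms of the eigenvalues of $W^\pm$. The arguments are pointwise and do not use \eqref{sol}.

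\begin{lemma}\label{algebra}
Suppose that $R>0$ and that \eqref{pinch} holds with $0<\varepsilon<\frac1{12}$. Put $k=2-24\varepsilon$. Then:
\begin{enumerate}
\item $Ric\ge3\varepsilon Rg$ and $a_++a_-\le k$. In particular, $K^\perp\le(\frac14-2\varepsilon)R$.
\item $\beta\le\frac16\big(k+\frac12a_-\big)^2$ and $\beta\le\frac29\big(k+\frac12a_--\frac12n_+\big)^2$.
\item If $a_+\ge\frac k2$ and $p$ is a unit eigenvector of $W^+$ for $\lambda_3^+$, then
\[
|B^tp|^2\le\tfrac94a_+(k-a_+)S^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We scale so that $S=1$ at the given point. Adding \eqref{pinch} over the three pairs in an orthonormal basis of $e_1^\perp$ gives $2Ric(e_1,e_1)\ge6\varepsilon R$.

Let $\{p_i\}$ and $\{q_i\}$ be any orthonormal bases of $\wedge^+$ and $\wedge^-$. The map $SO(4)\to SO(3)\times SO(3)$ is onto. So, after changing the signs of $p_1$ and $q_1$ if necessary, there is an orthonormal basis $\{e_i\}$ with $e_1\wedge e_{i+1}=(p_i+q_i)/\sqrt2$ for $i=1,2,3$. Then
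\begin{align*}
K(e_1,e_3)+K(e_1,e_4)&=1-\tfrac12\<W^+p_1,p_1\>-\tfrac12\<W^-q_1,q_1\>\\
&\quad+\<Bq_2,p_2\>+\<Bq_3,p_3\>.
\end{align*}
The signs of $q_2$ and $q_3$ may be chosen freely, so \eqref{pinch} gives
\begin{equation}\label{frame}
\<W^+p_1,p_1\>+\<W^-q_1,q_1\>+2|\<Bq_2,p_2\>|+2|\<Bq_3,p_3\>|\le k.
\end{equation}
Together with \eqref{kperp}, this proves (1).

For a unit vector $p\in\wedge^+$, let $\pi_p$ be the orthogonal projection of $\wedge^+$ onto $p^\perp$. We claim that
\begin{equation}\label{proj}
2|\pi_pB|\le k+\tfrac12a_--\<W^+p,p\>.
\end{equation}
Let $\sigma\ge\sigma'\ge0$ be the singular values of $\pi_pB:\wedge^-\to p^\perp$. Choose the bases so that $p_1=p$, $\<Bq_2,p_2\>=\sigma$ and $\<Bq_3,p_3\>=\sigma'$. Add \eqref{frame} to the same inequality with $q_1$ and $q_3$ interchanged. As $W^-$ is traceless, we obtain
\[
2\<W^+p,p\>+4\sigma+2\sigma'\le2k+\<W^-q_2,q_2\>\le2k+a_-.
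\]
Since $(2\sigma+\sigma')^2\ge4(\sigma^2+\sigma'^2)=4|\pi_pB|^2$, the claim follows.

To prove (2), note that $|\pi_pB|^2=|B|^2-|B^tp|^2$. A traceless symmetric operator has zero diagonal in some orthonormal basis. Let $\{p_i\}$ be such a basis for $W^+$. Then \eqref{proj} gives
\[
8|B|^2=4\sum_i|\pi_{p_i}B|^2\le3\left(k+\tfrac12a_-\right)^2.
\]
Next, let $\omega_1,\omega_2,\omega_3$ be orthonormal eigenvectors for $\lambda_1^+,\lambda_2^+,\lambda_3^+$. The orthonormal vectors $p_\pm=(\omega_3\pm\omega_2)/\sqrt2$ satisfy $\<W^+p_\pm,p_\pm\>=\frac12n_+$, so
\[
4|B|^2\le4|\pi_{p_+}B|^2+4|\pi_{p_-}B|^2\le2\left(k+\tfrac12a_--\tfrac12n_+\right)^2.
\]
These are the two bounds in (2).

To prove (3), take $\omega_3=p$. For $t\in(0,\frac\pi2]$ and $j=1,2$, apply \eqref{proj} to $\cos t\,p\pm\sin t\,\omega_j$. The unit vector $\sin t\,p\mp\cos t\,\omega_j$ is orthogonal to it, so
\[
2|B^t(\sin t\,p\mp\cos t\,\omega_j)|\le k+\tfrac12a_--a_+\cos^2t-\lambda_j^+\sin^2t.
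\]
Average these four inequalities. By the triangle inequality, $\lambda_1^++\lambda_2^+=-a_+$ and $a_-\le k-a_+$, we find
\[
2\sin t\,|B^tp|\le\tfrac32\big(k-a_++a_+\sin^2t\big).
\]
If $\frac k2\le a_+<k$, choose $\sin^2t=(k-a_+)/a_+$. If $a_+=k$, divide by $\sin t$ and let $t\to0$. In both cases (3) follows.
\end{proof}

\begin{remark}\label{notnic}
If $\varepsilon\ge\frac1{24}$, then $a_\pm\le1$ by (1), so the isotropic curvature is nonnegative. If $\varepsilon<\frac1{24}$, then $k>1$. The algebraic curvature tensor with $S=1$, $B=0$, $W^-=0$ and $W^+=k\,\mathrm{Diag}(-\frac12,-\frac12,1)$ then satisfies \eqref{pinch} and has some negative isotropic curvature.
\end{remark}

\section{Estimates for the half Weyl curvature}\label{weyl}

In the lemmas and the proposition of this section, $(M,g,f)$ is a closed, oriented four-dimensional shrinker satisfying \eqref{pinch} with $\varepsilon=\frac3{80}$. Thus $k=\frac{11}{10}$. We set
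\[
\theta=\frac k2=\frac{11}{20},\qquad
\phi_\pm=\max\{\lambda_3^\pm-\theta S,\,0\},\qquad
V_\pm=\frac{13}{40}R+\frac32\lambda_3^\pm.
\]
The functions $\phi_\pm$ are Lipschitz. Since $a_\pm\ge0$ and $a_++a_-\le k$,
\begin{equation}\label{disj}
\phi_+\phi_-\equiv0\qquad\text{and}\qquad V_\pm\le\tfrac35R.
\end{equation}

\begin{lemma}\label{sub}
For both signs,
\begin{align}
\int_M\big(|\nabla\phi_\pm|^2+\phi_\pm^2\big)e^{-f}dv&\le\int_MV_\pm\phi_\pm^2e^{-f}dv,\label{wint}\\
\int_M\big(|\nabla\phi_\pm|^2+\tfrac12R\phi_\pm^2\big)dv&\le\int_MV_\pm\phi_\pm^2\,dv.\label{uint}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat the sign $+$. Write $a=a_+$ and $u=\lambda_3^+-\theta S$. Locally, $\lambda_3^+$ is the maximum of a family of smooth functions with uniformly bounded $C^2$ norms, so $u$ is semiconvex. Hence $u$ is twice differentiable almost everywhere, and its distributional Laplacian is a measure bounded below by its pointwise Laplacian.

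Let $x$ be a point of twice differentiability with $u(x)>0$. Take a unit eigenvector $p$ for $\lambda_3^+(x)$ and extend it by parallel transport along radial geodesics. Then $\lambda_3^+\ge\<W^+p,p\>$ near $x$, with equality at $x$. So $\Delta_f\lambda_3^+\ge\<(\Delta_fW^+)p,p\>$ at $x$. Using \eqref{eqS}, \eqref{eqW} and $4\lambda_1^+\lambda_2^+\le(\lambda_3^+)^2$, then $|B|\ge|B^tp|$, and then Lemma \ref{algebra}(3), we get
\begin{align*}
\Delta_fu&\ge u-3(a^2-\theta)S^2-2|B^tp|^2+\left(\tfrac23+\tfrac43\theta\right)|B|^2\\
&\ge u-3(a^2-\theta)S^2-\tfrac43(1-\theta)|B^tp|^2\\
&\ge u-3h(a)S^2,
\end{align*}
where $h(a)=a^2-\theta+(1-\theta)a(k-a)$.

The quadratic $h(a)-(a-\theta)(\frac{13}{20}+\frac a2)$ has leading coefficient $\theta-\frac12>0$. It equals $-\theta(1-\theta)^2$ at $a=\theta$, and it vanishes at $a=k$. Hence it is nonpositive on $[\theta,k]$. This says that $3h(a)S^2\le V_+u$, and therefore
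\[
\Delta_fu\ge(1-V_+)u\qquad\text{almost everywhere on }\{u>0\}.
\]
Testing against $\phi_+e^{-f}$ gives \eqref{wint}. Testing against $\phi_+$ gives \eqref{uint}, because
\[
-\int_M\phi_+\<\nabla f,\nabla u\>dv=\frac12\int_M\phi_+^2\Delta f\,dv=\int_M\Big(1-\frac R2\Big)\phi_+^2dv.\qedhere
\]
\end{proof}

The following consequence is the key step.

\begin{proposition}\label{oneside}
At least one of $\phi_+$ and $\phi_-$ vanishes identically.
\end{proposition}

\begin{proof}
By \eqref{wint}, \eqref{disj} and \eqref{hardy},
\[
\int_M\big(|\nabla\phi_\pm|^2+\phi_\pm^2\big)e^{-f}dv\le\frac35\int_M\big(|\nabla\phi_\pm|^2+2\phi_\pm^2\big)e^{-f}dv.
\]
That is,
\begin{equation}\label{ray}
\int_M|\nabla\phi_\pm|^2e^{-f}dv\le\frac12\int_M\phi_\pm^2e^{-f}dv.
\end{equation}
If neither function vanishes identically, choose $t>0$ so that $\phi=\phi_+-t\phi_-$ satisfies $\int_M\phi e^{-f}dv=0$. The sets $\{\phi_+>0\}$ and $\{\phi_->0\}$ are disjoint. So $\phi\not\equiv0$, and \eqref{ray} holds for $\phi$ as well. This contradicts \eqref{poin}.
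\end{proof}

Once $\phi_-\equiv0$, the maximum principle improves the pointwise bounds.

\begin{lemma}\label{point}
If $\phi_-\equiv0$, then everywhere on $M$
\[
n_-<0.13,\qquad |W^-|^2<\tfrac19S^2,\qquad \beta<0.26,\qquad n_+<0.57.
\]
\end{lemma}

\begin{proof}
Fix a sign. Let $n$ be the maximum of $n_\pm$, attained at $x$, and let $a=a_\pm(x)$. The tensor $W^\pm+nSI$ is nonnegative on $M$ and has a null vector at $x$. Its $f$-Laplacian is therefore nonnegative on that vector. The eigenvalues of $W^\pm/S$ at $x$ are $-n$, $n-a$ and $a$. So \eqref{eqS} and \eqref{eqW} give, at $x$,
\begin{equation}\label{maxp}
3(1+\beta)n\le4a^2-4an-2n^2+\tfrac32\beta.
\end{equation}

Consider the sign $-$. Since $a\le2n$, we have $4a^2-7an-2n^2=(a-2n)(4a+n)\le0$. Thus \eqref{maxp} implies
\[
2n(1+\beta-a)\le\beta.
\]
By hypothesis $a\le\theta<1$, so $2n<1$. Using $a\le2n$ again, we get $2n(1+\beta-2n)\le\beta$, which is $(1-2n)(2n-\beta)\le0$. By Lemma \ref{algebra}(2), it follows that
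\[
2n\le\beta(x)\le\tfrac16(1.1+n)^2.
\]
Hence $n^2-9.8n+1.21\ge0$. This polynomial is negative on $[0.13,0.5]$, so $n<0.13$. Now \eqref{elem} and Lemma \ref{algebra}(2) give, at every point,
\[
|W^-|^2\le6(0.13)^2S^2<\tfrac19S^2,\qquad\beta\le\tfrac16(1.23)^2<0.26.
\]

Consider the sign $+$. We may assume $n\ge\frac12$. Then $3\beta n\ge\frac32\beta$, and \eqref{maxp} gives $3n+2n^2\le4a(a-n)$. In particular $n<a\le1.1$, so the right side is at most $4.4(1.1-n)$. Thus $2n^2+7.4n\le4.84$, which forces $n<0.57$.
\end{proof}

\begin{lemma}\label{top}
If $\phi_-\equiv0$ and $\phi_+\not\equiv0$, then $0<2\tau(M)<\chi(M)$.
\end{lemma}

\begin{proof}
Since $6V_+-2R\le9\lambda_3^+$, inequality \eqref{uint} gives
\[
Y\|\phi_+\|_{L^4}^2\le\int_M\big(6|\nabla\phi_+|^2+R\phi_+^2\big)dv\le9\int_M\lambda_3^+\phi_+^2dv.
\]
By the Cauchy--Schwarz inequality, $0<Y\le9\|\lambda_3^+\|_{L^2}$. Combining this with \eqref{elem}, \eqref{yam} and Lemma \ref{point}, we find
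\[
54\int_M|W^+|^2dv\ge Y^2\ge36(0.22)\int_MS^2dv>6\int_MS^2dv>54\int_M|W^-|^2dv.
\]
So $\tau(M)>0$ by \eqref{tau}.

Put $\nu=\frac12a_-$. By \eqref{chi}, \eqref{tau} and \eqref{elem},
\begin{align*}
24\pi^2\big(\chi(M)-2\tau(M)\big)
&=\int_M\Big(7|W^-|^2-|W^+|^2+\tfrac92(1-3\beta)S^2\Big)dv\\
&\ge\int_M\Big(\tfrac92-6n_+^2-\big(\tfrac{27}2\beta-42\nu^2\big)\Big)S^2dv.
\end{align*}
We show that the last integrand is positive, using Lemma \ref{algebra}(2) and the inequality $(y+\nu)^2\le\frac{14}{13}y^2+14\nu^2$.

Case 1: $n_+\le\frac12$. Then $6n_+^2\le\frac32$, and
\[
\tfrac{27}2\beta-42\nu^2\le\tfrac94(1.1+\nu)^2-42\nu^2\le\tfrac94\cdot\tfrac{14}{13}(1.1)^2<3.
\]

Case 2: $\frac12<n_+<0.57$. Then $6n_+^2<2$, and
\[
\tfrac{27}2\beta-42\nu^2\le3(0.85+\nu)^2-42\nu^2\le3\cdot\tfrac{14}{13}(0.85)^2<\tfrac52.
\]

By Lemma \ref{point} there are no other cases, so $\chi(M)>2\tau(M)$.
\end{proof}

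\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume that $(M,g)$ is not $\RR^4$. Then $R>0$, and \eqref{pinch} holds with $\varepsilon=\frac3{80}$. The universal cover $\widetilde M$ is a shrinker with the same pinching. It is closed by Lemmas \ref{algebra}(1) and \ref{closed}. By Proposition \ref{oneside}, we can orient $\widetilde M$ so that $\phi_-\equiv0$.

Suppose that $\phi_+\equiv0$ too. Then $\lambda_3^\pm\le\theta S<\frac16R$, so the isotropic curvature is positive. By Theorem \ref{LNW}, $\widetilde M$ is the round $\Sp^4$. Hence $M$ is isometric to $\Sp^4$ or $\RP^4$.

Suppose instead that $\phi_+\not\equiv0$. A harmonic anti-self-dual $2$-form $\omega$ satisfies
\[
\int_{\widetilde M}\Big(|\nabla\omega|^2+\tfrac13R|\omega|^2-2\<W^-\omega,\omega\>\Big)dv=0.
\]
As $\lambda_3^-<\frac16R$, we get $b_2^-(\widetilde M)=0$. Thus $\tau(\widetilde M)=b_2^+$ and $\chi(\widetilde M)=2+b_2^+$, and Lemma \ref{top} gives $b_2^+=1$. By Freedman's theorem \cite{Fr}, a smooth, closed, simply connected four-manifold with $b_2=1$ is homeomorphic to $\CP^2$. Every homeomorphism of $\CP^2$ has Lefschetz number $1$ or $3$, and so has a fixed point. Therefore the deck group is trivial and $M=\widetilde M$. Finally, $|W^-|<\frac13S=\frac1{18}R$ by Lemma \ref{point}.
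\end{proof}

\section{Compactness and biorthogonal pinching}\label{cpt}

For $\rho,\Lambda>0$, let $\mathcal M(\rho,\Lambda)$ be the class of nonflat four-dimensional shrinkers with
\[
Ric\ge\rho Rg\qquad\text{and}\qquad|Rm|\le\Lambda R.
\]
Its members are closed by Lemma \ref{closed}. We first show that they cannot degenerate. The use of Theorem \ref{Yok} in Step 1 below is similar to that of S. Zhang \cite{Zh}, who assumes a lower bound on the weighted volume.

\begin{proposition}\label{compact}
Every sequence in $\mathcal M(\rho,\Lambda)$ has a subsequence which converges smoothly, after pulling back by diffeomorphisms, to a member of $\mathcal M(\rho,\Lambda)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\min f$ has a positive lower bound on $\mathcal M(\rho,\Lambda)$.}
Suppose not. Then there are $(M_i,g_i,f_i)\in\mathcal M(\rho,\Lambda)$ and minimum points $x_i$ of $f_i$ with $m_i=f_i(x_i)=R_i(x_i)\to0$. We may assume $m_i\le1$. Fix $L>0$.

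By \eqref{ids}, $|\nabla\sqrt{f_i}|\le\frac12$, so $|\nabla f_i|\le\sqrt{f_i}\le1+\frac L2$ on the ball $B(x_i,L)$. Since $0\le Ric_i\le R_ig_i$, we also have $|\nabla\log R_i|\le2|\nabla f_i|$. Hence
\[
|Rm_i|\le\Lambda R_i\le\Lambda m_ie^{L(2+L)}\to0\qquad\text{on }B(x_i,L).
\]
For large $i$, geodesics from $x_i$ therefore have no conjugate points before length $L$, and $\mathrm{Hess}\,f_i\ge\frac14g_i$ on $B(x_i,L)$. As $\nabla f_i(x_i)=0$, the function $f_i$ is strictly increasing along any geodesic from $x_i$ which stays in this ball. So there is no geodesic loop at $x_i$ of length less than $2L$. By Klingenberg's lemma, the injectivity radius at $x_i$ is at least $L$.

In normal coordinates $y$ on $B(x_i,L)$, the volume density tends uniformly to $1$ by Rauch's comparison theorem. Also $f_i\le m_i+\frac14|y|^2$, because $\mathrm{Hess}\,f_i\le\frac12g_i$. Consequently
\[
\liminf_{i\to\infty}\int_{M_i}e^{-f_i}dv\ge\int_{|y|<L}e^{-|y|^2/4}dy.
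\]
The right side tends to $(4\pi)^2$ as $L\to\infty$. By Theorem \ref{Yok}, $M_i$ is flat for large $i$, a contradiction.

\emph{Step 2: uniform geometry.}
By Step 1 and \eqref{Rf}, there is $C=C(\rho,\Lambda)$ such that
\[
C^{-1}\le R\le f\le C
\]
on every member $M$ of the class. So $|Rm|\le\Lambda C$ and $Ric\ge\rho C^{-1}g$. By Myers' theorem, the diameter is uniformly bounded and $\pi_1(M)$ is finite. The universal cover has Euler characteristic at least $2$, so the integer $\chi(M)$ is at least $1$. The Gauss--Bonnet--Chern formula and the curvature bound now give a uniform lower bound on the volume. Cheeger's lemma then gives one on the injectivity radius.

The Ricci flow generated by $g$ is isometric to $(1-t)g$ at time $t$, so its curvature is uniformly bounded for $t\in[-1,0]$. Shi's estimates bound all derivatives of the curvature of $g$. All derivatives of $f$ are then bounded by \eqref{sol} and \eqref{ids}. The Cheeger--Gromov compactness theorem yields a smoothly convergent subsequence. Equation \eqref{sol}, the two defining inequalities and the bound $R\ge C^{-1}$ pass to the limit.
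\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that the theorem fails for some $\rho>0$. Then there are shrinkers $(M_i,g_i,f_i)$, none isometric to one of the four listed spaces, with
\[
Ric_i\ge\rho R_ig_i\qquad\text{and}\qquad K_i^\perp\le\left(\tfrac16+\tfrac1i\right)R_i.
\]
They are nonflat. The only manifolds with Riemannian universal cover $\Sp^4$ or $\CP^2$ are $\Sp^4$, $\RP^4$ and $\CP^2$. So we may pass to universal covers and assume that each $M_i$ is simply connected.

By \eqref{kperp} and \eqref{elem}, $|W_i^\pm|$ is bounded by a fixed multiple of $R_i$. Since $0\le Ric_i\le R_ig_i$, the same is true of $|Rm_i|$. By Proposition \ref{compact}, a subsequence converges smoothly to a closed, simply connected shrinker $M_\infty$ with $K^\perp\le\frac16R$. By \eqref{kperp}, $M_\infty$ has $\lambda_3^++\lambda_3^-\le\frac16R$, so its isotropic curvature is nonnegative. The product $\Sp^2\times\Sp^2$ has $K^\perp_{max}=\frac14R$. Hence Theorem \ref{LNW} shows that $M_\infty$ is isometric to $\Sp^4$ or $\CP^2$.

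In the first case, $M_i$ has positive isotropic curvature for large $i$, and it is isometric to $\Sp^4$ by Theorem \ref{LNW}. In the second case, $M_i$ is isometric to $\CP^2$ for large $i$ by Theorem \ref{Kro}. Both cases contradict the choice of $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\delta=\delta(\frac1{10})$ be given by Theorem \ref{gap}, and set
\[
\varepsilon_0=\max\left\{\frac3{80},\ \frac1{24}-\frac\delta2\right\}<\frac1{24}.
\]
A nonflat shrinker satisfying \eqref{pinch} with $\varepsilon\ge\varepsilon_0$ also satisfies it with $\varepsilon_0$. By Lemma \ref{algebra}(1), applied with a local orientation, it has $Ric\ge\frac1{10}Rg$ and $K^\perp\le(\frac16+\delta)R$. Theorem \ref{gap} now gives the conclusion.
\end{proof}

\begin{remark}
By Lemma \ref{algebra}(1), Proposition \ref{compact} applies under \eqref{pinch} for every fixed $\varepsilon>0$. So for each $\varepsilon>0$, the four-dimensional shrinkers satisfying \eqref{pinch} fall into finitely many diffeomorphism types.
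\end{remark}

\end{document}
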